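\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\thatsall}{\hfill$\Box$\medskip}
\newcommand{\te}{\theta}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Tm}{T_{\max}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}

\title{Eventual Regularity and Large-Time Behavior for the Compressible Navier--Stokes System in Unbounded Domains with Arbitrary Temperature-Dependent Transport Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional motion of a viscous polytropic ideal gas on the line and on the half-line. The viscosity and the heat conductivity are arbitrary smooth positive functions of the temperature, so all Chapman--Enskog laws are included. For initial data of any size, we prove that the strong solution either breaks down by a time $T_*$ depending only on its energy, or exists forever. In the second case the specific volume and the temperature are bounded from above and below uniformly in space and time, and the solution converges to equilibrium. After $T_*$, the bounds on the density, velocity, temperature and stress depend only on the energy. We do not exclude breakdown before $T_*$ in general, but we do so for slowly varying data of arbitrarily large energy.
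\end{abstract}

\section{Introduction}

In the Lagrange mass coordinate $x\in\Omega\subset\mathbb R$, a one-dimensional flow of a viscous heat-conducting gas obeys
\begin{gather}
v_t=u_x,\label{1.1}\\
u_t+P_x=\Big(\mu\frac{u_x}{v}\Big)_x,\label{1.2}\\
\Big(e+\frac{u^2}2\Big)_t+(Pu)_x=\Big(\kappa\frac{\te_x}{v}+\mu\frac{uu_x}{v}\Big)_x.\label{1.3}
\end{gather}
Here $v,u,\te,e,P$ stand for the specific volume, velocity, absolute temperature, internal energy and pressure. The gas is ideal and polytropic, and its viscosity $\mu$ and heat conductivity $\kappa$ depend on the temperature:
\begin{equation}\label{1.4}
P=R\te/v,\quad e=c_v\te,\quad \mu=\mu(\te)>0,\quad\kappa=\kappa(\te)>0,\qquad \mu,\kappa\in C^\infty(0,\infty),
\end{equation}
with constants $R,c_v>0$. Nothing is assumed about $\mu$ and $\kappa$ as $\te\to0$ or $\te\to\infty$. We prescribe
\begin{equation}\label{1.5}
(v,u,\te)|_{t=0}=(v_0,u_0,\te_0),\qquad \lim_{|x|\to\infty}(v,u,\te)=(1,0,1),
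\end{equation}
and consider three problems:
\begin{align}
&1)\quad \Omega=\mathbb R;\label{1.6}\\
&2)\quad \Omega=(0,\infty),\quad u(0,t)=0,\quad\te_x(0,t)=0;\label{1.7}\\
&3)\quad \Omega=(0,\infty),\quad u(0,t)=0,\quad\te(0,t)=1.\label{1.8}
\end{align}

The main example is
\begin{equation}\label{1.9}
\mu=\tilde\mu\te^\alpha,\qquad \kappa=\tilde\kappa\te^\beta,\qquad \alpha,\beta\ge0.
\end{equation}
For molecules with potential $r^{-\nu}$, kinetic theory \cite{cc} gives $\alpha=\beta=\frac12+\frac2\nu$. Hard spheres correspond to $1/2$ and Maxwellian molecules to $1$.

When $\alpha=\beta=0$, global strong solutions with large data are due to Kazhikhov--Shelukhin \cite{ks} on an interval and to Kazhikhov \cite{ka} in unbounded domains. In the latter setting Jiang \cite{ji1,ji2} bounded $v$ uniformly in time, and Li--Liang \cite{ll} bounded $\te$ and proved convergence to equilibrium. For $\alpha=0$ and $\beta>0$, see \cite{jk,pz,hs} for bounded domains and \cite{lsx} for existence in unbounded ones. Li--Xu \cite{lx} determined the large-time behavior of the solutions of \cite{lsx} and asked what happens when $\alpha>0$.

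Much less is known in that case. Liu--Yang--Zhao--Zou \cite{lyzz} require an adiabatic exponent close to $1$. The results of \cite{wzh,szz,dg} and the recent one of Wang--Zhang \cite{wz} require $\alpha$ to be small. Li--Lu--Shang \cite{lls} treat $\alpha>2$, $\beta>2\alpha+4$ on an interval with a high boundary temperature. In each of these works a parameter must be small or large in terms of the data. To our knowledge, for fixed $\alpha>0$ and general large data it was not known whether a solution that exists for all time stays bounded or converges.

We start from the standard local theory (see \cite{akm} for the method, and \cite[Section 3]{wz} for \eqref{1.9}).

\begin{lemma}[Local existence]\label{loc}
Suppose that
\begin{equation}\label{1.10}
v_0-1,\ u_0,\ \te_0-1\in H^1(\Omega),\qquad \inf v_0>0,\qquad\inf\te_0>0,
\end{equation}
and that the data are compatible with the boundary conditions. Then \eqref{1.1}--\eqref{1.5}, with any one of \eqref{1.6}--\eqref{1.8}, has a unique maximal strong solution on some interval $[0,\Tm)$. For each $T<\Tm$, the functions $v,\te$ have positive lower bounds on $\Omega\times[0,T]$, and
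\[
(v-1,u,\te-1)\in C([0,T];H^1),\qquad u_t,\te_t,u_{xx},\te_{xx}\in L^2(\Omega\times(0,T)).
\]
If $\Tm<\infty$, then $\|(v-1,u,\te-1)\|_{H^1}+\|(v^{-1},\te^{-1})\|_{L^\infty}$ is unbounded as $t\to\Tm$.
\end{lemma}

Since $(u_x,\te_x)\in L^2(0,T;L^\infty)$, difference quotients in time also give
\begin{equation}\label{1.11}
u_t,\te_t\in C((0,\Tm);L^2)\cap L^2_{\rm loc}((0,\Tm);H^1).
\end{equation}
Denote the stress and the energy density by
\[
\sigma\triangleq\mu\frac{u_x}v-P,\qquad
\Phi(v,u,\te)\triangleq\frac{u^2}2+R(v-\ln v-1)+c_v(\te-\ln\te-1).
\]
We prove the following theorem.

\begin{theorem}\label{thm}
For every $E>0$ there exist positive constants $T_*,C,c$, depending only on $E,R,c_v,\mu,\kappa$, with the following property. Let $(v,u,\te)$ be a solution given by Lemma \ref{loc} with $\int_\Omega\Phi(v_0,u_0,\te_0)\,dx\le E$. Then
\begin{equation}\label{1.12}
\mbox{either}\quad \Tm\le T_*\quad\mbox{or}\quad \Tm=\infty.
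\end{equation}
In the second case, for all $t\ge T_*$,
\begin{gather}
\|(u,\ \te-1,\ \sigma+R,\ (1-v)_+)(t)\|_{L^\infty}\le C(\ln\ln t)^{-1/64}\le\frac12,\label{1.13}\\
\|v(t)\|_{L^\infty}\le2+e^{-c(t-T_*)}\|v(T_*)\|_{L^\infty}.\label{1.14}
\end{gather}
Moreover, with a constant $C_0$ that depends also on the solution on $[0,T_*]$,
\begin{gather}
C_0^{-1}\le v(x,t),\ \te(x,t)\le C_0\quad\mbox{on }\overline\Omega\times[0,\infty),\label{1.15}\\
\sup_{t\ge0}\|(v-1,u,\te-1)\|_{H^1}+\int_0^\infty\big(\|v_x\|_{L^2}^2+\|(u_x,\te_x)\|_{H^1}^2\big)dt\le C_0,\label{1.16}
\end{gather}
and, for every $p\in(2,\infty]$,
\begin{equation}\label{1.17}
\lim_{t\to\infty}\big(\|(v-1,u,\te-1)(t)\|_{L^p}+\|(v_x,u_x,\te_x)(t)\|_{L^2}\big)=0.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
For every $E>0$ there is $\ve_*>0$ such that $\Tm=\infty$ and \eqref{1.13}--\eqref{1.17} hold whenever $\int_\Omega\Phi(v_0,u_0,\te_0)\,dx\le E$ and $\|(v_{0x},u_{0x},\te_{0x})\|_{L^2}\le\ve_*$.
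\end{corollary}

\begin{remark}
For all exponents in \eqref{1.9}, every global strong solution is therefore bounded and asymptotically stable. This answers the large-time part of the question in \cite{lx}, and it reduces the existence part to the interval $[0,T_*]$. That remaining part is not settled here: for general data we do not exclude the first alternative in \eqref{1.12}. The dichotomy is an analogue of Leray's eventual regularity theorem \cite{le}.
\end{remark}

\begin{remark}
The constants $T_*,C,c$ involve neither the derivatives of the data nor their pointwise bounds. They depend on $\mu,\kappa$ only through the $C^1$ norms of $\mu^{\pm1},\kappa^{\pm1}$ on $[1/4,4]$. When $\alpha=0$, all solutions are global by \cite{ka,lsx}, and \eqref{1.13} adds to \cite{ll,lx} a decay that is uniform over all data of bounded energy. We do not expect the rate to be optimal. In Corollary \ref{cor} the amplitude of the data is small, but the energy is arbitrary.
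\end{remark}

Let us explain the proof. The arguments of \cite{ji1,ll,lx} begin with Kazhikhov's representation of $v$, which gives no bound when $\mu$ varies substantially. We use only the energy inequality at early times. As a result, the solution may reach a late time with no control of $\sup v$ or $\inf v$, and there are three difficulties.

First, concentrations of the density must be controlled while the temperature is arbitrary. We use an interaction functional of the type introduced by Bony \cite{bo}, renormalized so that it only sees temperatures in $[1/4,4]$ (Lemma \ref{l2}).

Second, we need a regularity criterion that tolerates $\sup v$ being arbitrarily large. Time-weighted estimates for $(u_t,\te_t)$, as in Hoff \cite{ho} and \cite{lls}, have this property. However, the usual first-order estimate that starts them produces the term $\int\mu_tu_x^2v^{-1}dx$, which is not controlled near the initial time uniformly in $\sup v$. We avoid that estimate by starting at a time where the maximal function of the dissipation is small (Lemma \ref{l4}).

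Third, in an unbounded domain the energy need not be small at any time determined by $E$. We must show that long weak waves cannot refocus much later. Waves of different families cross transversally, as in \cite{gl,bb}. This implies that energy cannot move from low to high amplitude while little is dissipated (Lemma \ref{l6}). A pigeonhole argument over widely separated time scales, in the spirit of \cite{bou}, then produces $T_*$ (Lemma \ref{l7}).

\section{Proof of Theorem \ref{thm}}

On the half-line we extend $v,\te$ evenly and $u$ oddly, and we replace $E$ by $2E$. All integrals are then taken over $\mathbb R$. Until further notice, $C$ and $c$ denote positive constants with the dependence described in Remark 1.2.

Let $y(x,t)$ be the Euler coordinate, so that $y_t=u$ and $dy=v\,dx$. Put
\[
\rho\triangleq v^{-1},\quad \pa\triangleq\rho\,\pa_x,\quad S\triangleq\pa u,\quad G\triangleq\pa\te,\quad q\triangleq\kappa G,\quad F\triangleq\sigma+R.
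\]
The system becomes
\begin{equation}\label{2.1}
v_t=Sv,\qquad u_t=\sigma_x,\qquad c_v\te_t=\sigma u_x+q_x,\qquad \sigma=\mu S-R\rho\te.
\end{equation}
In case \eqref{1.8} the function $q$ may jump at $x=0$, and $q_x$ denotes its pointwise derivative. Except in Lemma \ref{l6}, we integrate $q_x$ by parts only against functions vanishing at $x=0$, so the jump plays no role.

For $j\in\mathbb Z$ let $I_j=[j,j+1]$ and $\|f\|_j^2=\int_{I_j}f^2dy$. Define
\[
\Gamma\triangleq\frac{\mu S^2}\te+\frac{\kappa G^2}{\te^2},\qquad V_j(t)\triangleq\int_{I_j}\Gamma\,dy,\qquad V\triangleq\sum_jV_j,\qquad m\triangleq\sup_jV_j.
\]
The functions $V$ and $m$ are continuous on $[0,\Tm)$. Our first lemma collects the consequences of the energy inequality.

\begin{lemma}\label{l1}
For $0\le t<\Tm$,
\begin{gather}
\int\Phi\,dx+\int_0^tV\,d\tau\le E,\label{2.2}\\
c\le\int_{I_j}dy\le C,\qquad \int_{\rho>2}dx+\int_{\rho\le2}(\rho-1)^2dy\le C.\label{2.3}
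\end{gather}
Moreover, there is $\delta_0\in(0,1)$ such that
\begin{equation}\label{2.4}
\|(u,\te-1)(t)\|_{L^\infty}\le Cm(t)^{1/6}\le\frac12\qquad\mbox{if } m(t)\le\delta_0.
\end{equation}
\end{lemma}

\pf First, \eqref{2.1} gives
\begin{equation}\label{2.5}
\Phi_t+\Gamma v=\big(Fu+(1-\te^{-1})q\big)_x,
\end{equation}
and hence \eqref{2.2}. Jensen's inequality and the identity $(v-\ln v-1)dx=(\rho\ln\rho-\rho+1)dy$ yield \eqref{2.3}.

Next, fix $x$ and a union of $k$ consecutive cells containing it, with $k$ large. At some point of this union $\Phi\le E/k$, so that $|u|+|\te-1|\le Ck^{-1/2}$ there. As long as $\te$ stays in $[1/2,2]$, the variation of $(u,\te)$ along the union is at most $C\int\sqrt\Gamma\,dy\le Ck\sqrt m$. Taking $k$ of order $m^{-1/3}$ and using continuity in $x$ gives \eqref{2.4}.
\thatsall

Fix $\zeta\in C_c^\infty((1/4,4))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[1/2,2]$, and set
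\[
M(t)\triangleq\int_{\rho>2}\zeta(\te)^4\rho^2\,dy.
\]
The next estimate requires no information on the temperature.

\begin{lemma}\label{l2}
For $0\le s\le t<\Tm$, we have $\int_s^tM\,d\tau\le C(1+t-s)$.
\end{lemma}

\pf {\it Step 1. The functional.} A star denotes evaluation at a second point $x_*$. Let $J(z)=\frac12e^{-|z|}$ and $K(z)={\rm sgn}(z)J(z)$. In double integrals they are evaluated at $y-y_*$, and convolutions are taken in $y$. By \eqref{2.3}, $\rho-1$ is bounded in $L^1(dy)+L^2(dy)$. Hence
\begin{equation}\label{2.6}
J*\rho-1\ \mbox{ and }\ K*(\rho-1)\quad\mbox{are bounded in }L^2(dy)\cap L^\infty.
\end{equation}
Choose an odd $\psi\in C_c^\infty(\mathbb R)$ with $\psi(z)=z$ for $|z|\le2$. Write $\zeta=\zeta(\te)$, $\zeta_*=\zeta(\te_*)$, and define
\[
\Psi\triangleq\frac{2\zeta^4\zeta_*^4}{\zeta^4+\zeta_*^4}\,\psi(u-u_*),
\]
with value $0$ when $\zeta=\zeta_*=0$. This is an antisymmetric $C^2$ function. Its derivatives in $(u,\te)$ of order at most two are bounded by $C\zeta^2$. On the diagonal $x=x_*$ we have $\Psi_u=\zeta^4$ and $\Psi_\te=0$.

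Let $A=\{|u|>1\}\cup\{\te\notin[1/2,2]\}$ and $\chi=1_A(x)+1_A(x_*)$. The set $A$ is bounded, locally uniformly in time. The function $\Psi-(u-u_*)$ vanishes with its derivatives where $\chi=0$. By \eqref{2.2} and \eqref{2.6},
\begin{equation}\label{2.7}
\int_A(dx+dy)\le C,\qquad \iint J\chi\,(1+\rho)\,dy\,dx_*\le C.
\end{equation}
Therefore
\[
\mathcal B\triangleq\int u\,K*(\rho-1)\,dx+\frac12\iint K\,\big(\Psi-(u-u_*)\big)\,dx\,dx_*
\]
is absolutely convergent, and $|\mathcal B|\le C$ by \eqref{2.2}, \eqref{2.3}, \eqref{2.6} and \eqref{2.7}.

{\it Step 2. Its derivative.} For fixed $(u_*,\te_*)$, the equations \eqref{2.1} give $\Psi_uu_t+\Psi_\te\te_t=\mathcal J_x+\mathcal R$, where
\[
\mathcal J=\sigma\Psi_u+c_v^{-1}q\Psi_\te,\qquad
\mathcal R=-\sigma(\Psi_u)_x-c_v^{-1}q(\Psi_\te)_x+c_v^{-1}\sigma u_x\Psi_\te.
\]
On the support of $\zeta$ we have $|S|+|G|\le C\sqrt\Gamma$ and $P\le C\rho$. Thus
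\begin{equation}\label{2.8}
|\mathcal R|\le C\chi\zeta^2(\Gamma+\rho\sqrt\Gamma)v,\qquad |\mathcal J-\zeta^4\sigma|\le C\chi(\rho+\sqrt\Gamma).
\end{equation}
Furthermore, $\pa_xK=\delta(x-x_*)-Jv$ and $\pa_tK=-J(u-u_*)$. The first term of $\mathcal B$ therefore has derivative
\[
-\int F(\rho-J*\rho)\,dy-\frac12\iint J(u-u_*)^2dx\,dx_*.
\]
Differentiating the second term, using antisymmetry, and adding, we find
\begin{equation}\label{2.9}
\begin{aligned}
\mathcal B'={}&\int(\zeta^4P-R)(\rho-J*\rho)\,dy-\int\zeta^4\mu S(\rho-J*\rho)\,dy-\frac12\iint J(u-u_*)\Psi\,dx\,dx_*\\
&+\iint J(\mathcal J-\zeta^4\sigma)\,dy\,dx_*+\iint K\mathcal R\,dx\,dx_*.
\end{aligned}
\end{equation}

{\it Step 3.} On $\{\rho>2\}$ the first integrand in \eqref{2.9} is at least $c\zeta^4\rho^2-C\rho$. On $\{\rho\le2\}$ both of its factors are bounded in $L^2(dy)$. So the first integral is at least $cM-C$. The third is at most $C\int u^2dx\le C$ in absolute value. By \eqref{2.6}--\eqref{2.8} and Cauchy's inequality, the other three are bounded by $C(1+V+\sqrt{V(1+M)})$. Hence $\mathcal B'\ge cM-C(1+V)$, and the lemma follows from \eqref{2.2}.
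\thatsall

We turn to the time derivatives $a\triangleq u_t$ and $b\triangleq\te_t$. Put
\[
D_j\triangleq\|S\|_j^2+\|G\|_j^2,\qquad Y_j\triangleq\int_{I_j}(a^2+c_vb^2)\,dx,\qquad Z_j\triangleq\|\pa a\|_j^2+\|\pa b\|_j^2,\qquad B_j\triangleq\|\rho\|_j.
\]
Let $D,Y,Z$ be the sums of $D_j,Y_j,Z_j$ over $j$, and let
\[
N\triangleq D+Y,\qquad X\triangleq\int Fu_x\,dx.
\]
When $m\le\delta_0$, we have $cV_j\le D_j\le CV_j$ and $B_j^2\le2+M$. No pointwise bound on $v$ enters the following inequalities, whose computations are justified by \eqref{1.11}.

\begin{lemma}\label{l3}
Let $B\ge1$. There are $\delta_1\in(0,\delta_0)$ and constants $C,c$, depending also on $B$, such that on any time interval where $m\le\delta_1$ and $\sup_jB_j\le B$,
\begin{gather}
\sup_{I_j}(a^2+b^2)\le C(Y_j+Z_j),\quad \sup_{I_j}\sigma^2\le C(1+Y_j),\quad\sup_{I_j}q^2\le C(D_j+Y_j),\label{2.10}\\
D_j'\le2\sqrt{D_jZ_j}+C(1+\sqrt{Y_j})D_j,\qquad B_j'\le C(1+\sqrt{Y_j})\sqrt{D_j},\label{2.11}\\
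N'+cZ\le CN,\qquad X'+Y\le C\sqrt{D(Y+Z)}+CD,\label{2.12}\\
(N+X)'+c(Y+Z)\le CD,\label{2.13}\\
\int F^2dy\le C(1+D+M),\qquad Y\le C\sqrt{(1+D+M)Z}+CD.\label{2.14}
\end{gather}
\end{lemma}

\pf First, by \eqref{2.3} the oscillation of a function $f$ on $I_j$ is at most $C\|\pa f\|_j$. This gives the first bound in \eqref{2.10}. The other two follow from $\|\sigma\|_j\le C$ and $\sigma_x=a$, and from $\|q\|_j\le C\sqrt{D_j}$ and $q_x=c_vb-\sigma Sv$.

Next, we have
\[
(S^2v)_t=(2S\,\pa a-S^3)v,\qquad (G^2v)_t=(2G\,\pa b-SG^2)v,\qquad (B_j^2)'=-\int_{I_j}\rho^2S\,dy.
\]
Where $S<0$, the relation $\sigma=\mu S-R\rho\te$ shows that $|S|+\rho\le C|\sigma|$. Together with \eqref{2.10}, this proves \eqref{2.11}.

Next, direct computation gives
\begin{equation}\label{2.15}
\sigma_t=\mu\,\pa a-\sigma S+(\mu'S-R\rho)b,\qquad q_t=\kappa\,\pa b-qS+\kappa'Gb.
\end{equation}
We differentiate the equations for $u$ and $\te$ in time and multiply them by $a$ and $b$. This yields
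\begin{align*}
&\frac12Y'+\int\big(\mu(\pa a)^2+\kappa(\pa b)^2\big)dy\\
&\quad=R\int(1-\te)\rho b\,\pa a\,dy+\int S(\sigma\,\pa a+q\,\pa b)\,dy\\
&\qquad+\int b\big((2\mu-\mu')S\,\pa a-\kappa'G\,\pa b\big)dy+\int\big(\mu'S^2b^2-R\rho Sb^2-\sigma S^2b\big)dy.
\end{align*}
Put $\eta=m^{1/6}$, so that $\|\te-1\|_{L^\infty}+\sqrt{D_j}\le C\eta$. By \eqref{2.10}, the contributions of $I_j$ to the four terms on the right are bounded respectively by $C$ times
\[
\eta(Y_j+Z_j),\qquad \sqrt{D_jZ_j}+\eta(Y_j+Z_j),\qquad \eta(Y_j+Z_j),\qquad D_j+\eta(Y_j+Z_j).
\]
We sum over $j$, add the first inequality of \eqref{2.11}, and take $\delta_1$ small. The result is
\begin{equation}\label{2.16}
N'+cZ\le C\eta Y+CD.
\end{equation}

Next, \eqref{2.1} gives
\begin{equation}\label{2.17}
\int a^2dx=-\int F\,\pa a\,dy,\qquad c_v\int b^2dx=\int(\sigma Sb-q\,\pa b)\,dy\le C\sqrt{D(Y+Z)}.
\end{equation}
Also $X'=\int\sigma_tS\,dy-\int a^2dx$, and \eqref{2.15} and \eqref{2.10} bound $\int\sigma_tS\,dy$ by $C\sqrt{D(Y+Z)}+CD$. This completes \eqref{2.12}. Adding \eqref{2.16} to the inequality for $X$ and decreasing $\delta_1$ proves \eqref{2.13}.

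Finally, $F=\mu S-R(\rho\te-1)$, so the first bound in \eqref{2.14} follows from \eqref{2.2}--\eqref{2.4}. The second then follows from \eqref{2.17}.
\thatsall

We can now prove the regularity criterion. It fixes $B$ in terms of $E$, so from here on the constants again have the dependence of Remark 1.2.

\begin{lemma}\label{l4}
There are $B\ge1$ and $\ve_0\in(0,1/4)$ with the following property. Suppose that $0<\ve\le\ve_0$, $s\ge0$, $s+1\le t_1<\Tm$, and
\begin{equation}\label{2.18}
\int_s^{s+1}V\,d\tau\le\ve,\qquad \sup_j\int_{t-1}^tV_j\,d\tau\le\ve\quad\mbox{for all }t\in[s+1,t_1].
\end{equation}
Then, on $[s+1,t_1]$,
\begin{equation}\label{2.19}
m\le C\sqrt\ve\le\delta_1,\qquad \sup_jB_j\le B,\qquad N+M\le C.
\end{equation}
\end{lemma}

\pf {\it Step 1. The starting time.} By Lemma \ref{l2}, $\int_s^{s+1}(\ve^{-1}V+M)\,d\tau\le C$. The weak type $(1,1)$ maximal inequality provides a constant $C_1$ and a time $t_0\in(s,s+\frac12)$ such that
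\begin{equation}\label{2.20}
\int_{t_0}^{t_0+\tau}(\ve^{-1}V+M)\,dt\le C_1\tau\qquad\mbox{for all }0<\tau\le\tfrac12.
\end{equation}
By Lemma \ref{l2}, we may also assume that the mean of $M$ over every interval of length $\frac12$ is at most $C_1$. Set $B=\sqrt{2+C_1}+1$, and let $\delta_1$ be given by Lemma \ref{l3}.

For small $\ve_0$, \eqref{2.20} and continuity give $m(t_0)\le C_1\ve<\delta_1$ and $\sup_jB_j(t_0)\le B-1$. Let $[t_0,t_2]$ be the largest subinterval of $[t_0,t_1]$ on which $m\le\delta_1$ and $\sup_jB_j\le B$.

{\it Step 2. Smoothing.} Fix $t\in(t_0,t_2]$ and put $\tau=\min\{t-t_0,\frac12\}$. By \eqref{2.20}, \eqref{2.18}, \eqref{2.2} and Lemma \ref{l2},
\begin{equation}\label{2.21}
\int_{t-\tau}^t(1+D+M)\,dt'\le C\tau,\qquad \int_{t-\tau}^tD_j\,dt'\le C\ve\tau.
\end{equation}
Let $\ell(t')=t'-t+\tau$. On $[t-\tau,t]$, the inequalities \eqref{2.12} and \eqref{2.14} give
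\[
(\ell^2N)'+c\ell^2Z\le C\ell(Y+D)\le\frac c2\ell^2Z+C(1+D+M).
\]
Integrating, we get
\begin{equation}\label{2.22}
\sup_{[t-\tau/2,\,t]}N+\int_{t-\tau/2}^tZ\,dt'\le\frac C\tau.
\end{equation}

{\it Step 3. Improving the bounds.} By \eqref{2.21}, for each $j$ there is $t'\in[t-\sqrt\ve\,\tau,t]$ with $D_j(t')\le C\sqrt\ve$. Apply Gronwall's inequality to $\sqrt{D_j}$, using \eqref{2.11} and \eqref{2.22}:
\[
\sqrt{D_j(t)}\le C\sqrt{D_j(t')}+C\int_{t'}^t\sqrt Z\le C\ve^{1/4}+C\sqrt{(t-t')/\tau}\le C\ve^{1/4}.
\]
Thus $m\le C\sqrt\ve$ on $[t_0,t_2]$.

There is also $t''\in[t-\tau,t]$ with $\sup_jB_j(t'')\le B-1$. Indeed, we can take either $t_0$ or a time at which $M\le C_1$. By \eqref{2.22}, the integral of $\sqrt Y$ over $[t'',t]$ is at most $C$. Hence \eqref{2.11} gives $B_j(t)\le B-1+C\ve^{1/4}$. For small $\ve_0$ both bounds defining $t_2$ are strictly improved, so $t_2=t_1$.

Finally, \eqref{2.22} gives $N\le C$ on $[s+1,t_1]$. Since $\rho\le C(|S|+|\sigma|)$, we have $\rho^2\le C(S^2+|\sigma|\rho)$. Then \eqref{2.3} and \eqref{2.10} show that $M\le C$ there.
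\thatsall

The natural unknown in this regime is
\[
U\triangleq(u,\te-1,F).
\]
Unlike $v$, it has gradient controlled by $N$.

\begin{lemma}\label{l5}
Under the hypotheses of Lemma \ref{l4}, we have on $[s+1,t_1]$
\begin{equation}\label{2.23}
\int|U|^2dx\le C,\qquad \|U\|_{L^\infty}\le CN^{1/4},\qquad F^2+q^2\le C(\Phi+\Gamma v).
\end{equation}
Moreover,
\begin{gather}
\int_{t'}^{t''}(Y+Z)\,dt\le C\sqrt{N(t')}+C\sqrt{N(t'')}+C\int_{t'}^{t''}V\,dt\quad(s+1\le t'\le t''\le t_1),\label{2.24}\\
N(t)\le C\Big(\int_{t-1}^tV\,d\tau\Big)^{1/2}\quad(s+2\le t\le t_1).\label{2.25}
\end{gather}
\end{lemma}

\pf First, $F$ and $q$ are bounded by \eqref{2.10} and \eqref{2.19}. Together with \eqref{2.2}, \eqref{2.3} and \eqref{2.14}, this bounds $U$ in both $L^2(dx)$ and $L^2(dy)$. Apply $\|f\|_{L^\infty}^2\le2\int|ff_x|\,dx$, with Cauchy's inequality in $dy$ for $u$ and $\te-1$, and in $dx$ for $F$. This gives the second bound in \eqref{2.23}. The third is immediate where $1/2\le v\le2$, and elsewhere it holds because $\Phi\ge c$.

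Next, $|X|\le C\sqrt D$ by \eqref{2.14} and \eqref{2.19}. So \eqref{2.24} follows from \eqref{2.13}.

Finally, multiply the inequality for $X$ in \eqref{2.12} by a fixed nonnegative bump function $\phi$ supported in $(t-1,t)$. Since $\int_{t-1}^t(Y+Z)\le C$, we obtain $\int\phi N\le C(\int_{t-1}^tV)^{1/2}$. As $N'\le CN$, this implies \eqref{2.25}.
\thatsall

The next lemma says that weak waves do not concentrate their energy while little is dissipated. It is essential that the constant does not depend on the length of the time interval. For $x_0\in\mathbb R$ and $L\ge1$, let $\omega(x)=e^{-|x-x_0|/L}$.

\begin{lemma}\label{l6}
There is $\eta_0>0$ with the following property. Under the hypotheses of Lemma \ref{l4}, let $[t_a,t_b]\subset[s+1,t_1]$ and $h>0$. Suppose that $|U|\le\eta_0$ on $[t_a,t_b]$, and that
\[
\|U(t_a)\|_{L^\infty}\le h,\qquad \Delta\triangleq\int_{t_a}^{t_b}\cD\,dt\le1,\qquad\mbox{where }\cD\triangleq D+Y+Z.
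\]
Then, for all $x_0$ and all $L\ge1$,
\begin{equation}\label{2.26}
\int\omega\,\Phi(t_b)\,dx\le C\big(\sqrt\Delta+h^2L+D(t_b)\big).
\end{equation}
\end{lemma}

\pf {\it Step 1. A hyperbolic system for $U$.} Write
\begin{equation}\label{2.27}
\rho=\varrho+\frac{\mu S}{R\te},\qquad \varrho\triangleq\frac{R-F}{R\te}.
\end{equation}
For small $\eta_0$ we have $\varrho\ge3/4$. So at each point either $v\le2$ or $|S|\ge c$, and therefore
\begin{equation}\label{2.28}
v\le2+CS^2v.
\end{equation}
Inserting \eqref{2.27} in \eqref{2.15} and using \eqref{2.1}, we obtain
\[
u_t=F_x,\qquad \te_t=\frac{\sigma u_x+q_x}{c_v},\qquad F_t=-\Big(1+\frac R{c_v}\Big)\sigma\varrho\,u_x-\frac{R\varrho}{c_v}q_x+\mu\varrho\,a_x+r,
\]
where $|r|\le C|S|(|\pa a|+|S|+\rho|b|)v$. By \eqref{2.10} and \eqref{2.19}, $\int|r|\,dx\le C\cD$.

Let $c_0^2=R(1+R/c_v)$, and introduce
\[
w_1=F+c_0u,\qquad w_2=\te-1+\frac{RF}{c_vc_0^2},\qquad w_3=F-c_0u,\qquad(\lambda_1,\lambda_2,\lambda_3)=(-c_0,0,c_0).
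\]
Then $|w|$ is comparable to $|U|$, and
\begin{equation}\label{2.29}
\pa_tw_i+\lambda_i\pa_xw_i+\sum_kA_{ik}(w)\pa_xw_k=\beta_i(w)q_x+\gamma_i(w)a_x+r_i.
\end{equation}
The coefficients are bounded in $C^1$, $A_{ik}(0)=0$, and $\int|r_i|\,dx\le C\cD$. Also, \eqref{2.10} gives
\begin{equation}\label{2.30}
|w_x|\le C\Lambda v,\qquad \int\Lambda^2dy+\int(q^2+a^2)\,dx\le C\cD,
\end{equation}
where $\Lambda\triangleq|S|+|G|+(1+\rho)|a|$.

{\it Step 2. Approximate balance laws.} Put
\[
Q\triangleq|w_1w_2|+|w_1w_3|+|w_2w_3|,\qquad \cI(t)\triangleq\int Q^2dx+\iota\,|w(0,t)|^2,
\]
where $\iota=1$ in case \eqref{1.8} and $\iota=0$ otherwise. Let $\Theta\in C^2(\mathbb R)$ satisfy $\Theta(0)=\Theta'(0)=0$ and $|\Theta''|\le C$. We claim that
\begin{equation}\label{2.31}
\pa_t\Theta(w_i)+\pa_x\big(\lambda_i\Theta(w_i)+\psi_i+g_i\big)=\hat r_i,
\end{equation}
where $\hat r_i$ is a measure in $x$, and
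\begin{equation}\label{2.32}
|\psi_i|\le Cw_i^2|w|,\qquad |g_i|\le C|w_i|(|q|+|a|),\qquad \int|\hat r_i|\le C\big(\cD+\sqrt{\cD\cI}\big).
\end{equation}

To see this, multiply \eqref{2.29} by $\Theta'(w_i)$. Let $e_i$ be the $i$th unit vector, and set $f_k(z)=\Theta'(z)A_{ik}(ze_i)$. Then $|f_k(z)|\le Cz^2$ and $|f_k'(z)|\le C|z|$, and $\Theta'(w_i)A_{ik}(w)=f_k(w_i)+O(Q)$. Hence the function
\[
\psi_i\triangleq\int_0^{w_i}f_i(z)\,dz+\sum_{k\ne i}f_k(w_i)w_k
\]
satisfies
\[
\Big|\sum_k\Theta'(w_i)A_{ik}(w)\pa_xw_k-\pa_x\psi_i\Big|\le CQ|w_x|.
\]
By \eqref{2.28}, $\int Q^2dy\le2\cI+CD$. So \eqref{2.30} shows that $\int Q|w_x|\,dx\le C(\cD+\sqrt{\cD\cI})$.

Next take $g_i=-\Theta'(w_i)(\beta_iq+\gamma_ia)$. The remaining errors are bounded by $C|w_x|(|q|+|a|)+C|r_i|$, whose integral is at most $C\cD$. In case \eqref{1.8} the jump of $q$ adds a point mass at $x=0$. Its size is at most $C|w(0,t)|\,\|q\|_{L^\infty}\le C\sqrt{\cD\cI}$. This proves the claim.

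{\it Step 3. Transversality.} Take $\Theta(z)=z^2$. For $i<k$, the equations \eqref{2.31}, together with \eqref{2.32}, \eqref{2.30} and $\int|w|^2dx\le C$, give
\[
\frac d{dt}\iint_{x<x_*}w_i^2(x)w_k^2(x_*)\,dx\,dx_*\ge(\lambda_k-\lambda_i-C\eta_0)\int w_i^2w_k^2\,dx-C\big(\cD+\sqrt{\cD\cI}\big).
\]
In case \eqref{1.8} we have $u=0$ and $\te=1$ at $x=0$, so $|w|\le C|w_3|$ there. Integrating \eqref{2.31} with $i=3$ over $(0,\infty)$ then gives
\[
\frac d{dt}\int_0^\infty w_3^2\,dx\ge c\,|w(0,t)|^2-C\big(\cD+\sqrt{\cD\cI}\big).
\]
All the differentiated quantities lie between $0$ and $C$. Adding these inequalities, with $\eta_0$ small, we obtain
\begin{equation}\label{2.33}
\int_{t_a}^{t_b}\cI\,dt\le C(1+\Delta)\le C.
\end{equation}

{\it Step 4. Energy above the level $h$.} Choose $h'=Ch$ so that $|w(t_a)|\le h'$. Let $\Theta(z)=z^2\varphi(z/h')$, where $\varphi$ is a fixed smooth function with $0\le\varphi\le1$, $\varphi=0$ on $[-1,1]$, and $\varphi=1$ outside $[-2,2]$. The bound on $\Theta''$ does not depend on $h$, and $\Theta(w_i)=0$ at time $t_a$. Therefore \eqref{2.31}--\eqref{2.33} imply $\int\Theta(w_i(t_b))\,dx\le C\sqrt\Delta$. Since $w_i^2\le\Theta(w_i)+Ch^2$,
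\[
\int\omega|U(t_b)|^2dx\le C(\sqrt\Delta+h^2L).
\]
Finally, $v-\ln v-1\le v(\rho-1)^2$. With \eqref{2.27} and \eqref{2.28} this gives $\Phi\le C|U|^2+CS^2v$, and \eqref{2.26} follows.
\thatsall

We now combine these lemmas to control the solution at all late times.

\begin{lemma}\label{l7}
There is $T_1$, with the dependence of Remark 1.2, such that for $T_1\le T<\Tm$,
\begin{equation}\label{2.34}
m(T)\le\delta_1,\quad \sup_jB_j(T)\le B,\quad (N+M)(T)\le C,\quad \|U(T)\|_{L^\infty}\le C(\ln\ln T)^{-1/64}.
\end{equation}
\end{lemma}

\pf Let $n$ be the integer part of $\frac12\ln\ln T$. It is as large as we wish if $T_1$ is large. Define $L_1=n$ and $L_{k+1}=L_k^4$, so that $L_{n+1}=n^{4^n}\le T$. By \eqref{2.2}, for some $k\le n$ the quantities $L=L_k$, $s=T-L^4$ and $t_b=T-L$ satisfy
\begin{equation}\label{2.35}
\int_s^{t_b}V\,dt\le\frac En\le\frac{\ve_0}2.
\end{equation}

First, Lemmas \ref{l4} and \ref{l5} apply with $t_1=t_b$. On $[s+2,t_b]$ they give
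\[
N\le Cn^{-1/2},\qquad |U|\le\eta_0,\qquad \int_{s+2}^{t_b}\cD\,dt\le Cn^{-1/4}\le1.
\]
This interval has length at least $L^4/2$, so it contains a time $t_a$ with $N(t_a)\le CL^{-4}$. By \eqref{2.23}, $\|U(t_a)\|_{L^\infty}\le C/L$. Lemma \ref{l6} with $h=C/L$ yields
\begin{equation}\label{2.36}
\sup_{x_0}\int\omega\,\Phi(t_b)\,dx\le C\big(n^{-1/8}+L^{-1}+n^{-1/2}\big)\le Cn^{-1/8}.
\end{equation}

Next, let $t_1\in[t_b,T]$ be the largest time with $\sup_j\int_{t_b}^{t_1}V_j\,dt\le\ve_0/2$. By \eqref{2.35}, the hypotheses \eqref{2.18} hold with $\ve=\ve_0$. Multiply \eqref{2.5} by $\omega$, and use $|\omega_x|\le\omega/L$ and the last bound in \eqref{2.23}. On $[t_b,t_1]$ we get
\[
\frac d{dt}\int\omega\Phi\,dx+\int\omega\Gamma\,dy\le\frac CL\int\omega\Phi\,dx+\frac CL\int\omega\Gamma\,dy.
\]
Here $L\ge n$ is large and $t_1-t_b\le L$. Gronwall's inequality and \eqref{2.36}, with $x_0=j$, give
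\begin{equation}\label{2.37}
\int_{I_j}\Phi(t_1)\,dx+\int_{t_b}^{t_1}V_j\,dt\le Cn^{-1/8}<\frac{\ve_0}2\qquad\mbox{for all }j.
\end{equation}
Hence $t_1=T$.

Finally, \eqref{2.35} and \eqref{2.37} allow us to apply Lemma \ref{l4} up to time $T$ with $\ve=Cn^{-1/8}$. This gives the first three bounds in \eqref{2.34}, and also $m(T)\le Cn^{-1/16}$. By \eqref{2.23} and \eqref{2.37}, $\int_{I_j}|U(T)|^2dx\le Cn^{-1/16}$. The oscillation of $(u,\te)$ on $I_j$ is at most $Cn^{-1/32}$, and $\int F_x^2dx\le Y\le C$. Sobolev's inequality on $I_j$ now gives $\|U(T)\|_{L^\infty}\le Cn^{-1/64}$.
\thatsall

\noindent{\it Proof of Theorem \ref{thm}.} Enlarge $T_1$ so that the last bound in \eqref{2.34} forces $|F|\le R/2$. The definition of $F$ and the equation $v_t=u_x$ give
\begin{equation}\label{2.38}
(v-1)_t+\frac{R-F}\mu(v-1)=\frac{F+R(\te-1)}\mu.
\end{equation}
For $t\ge T_1$ the damping coefficient is at least $c$. We integrate \eqref{2.38} over $[t/2,t]$ and use only that $v>0$. For $2T_1\le t<\Tm$ this gives
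\[
1-v(x,t)\le e^{-ct/2}+C(\ln\ln t)^{-1/64}.
\]
Thus \eqref{1.13} holds on $[T_*,\Tm)$ for a sufficiently large $T_*\ge2T_1$, with the dependence of Remark 1.2. Integrating \eqref{2.38} from $T_*$, and enlarging $T_*$ if necessary, gives \eqref{1.14} on the same interval.

Suppose now that $\Tm>T_*$. By \eqref{2.34}, Lemma \ref{l3} applies on $[T_*,\Tm)$, and $|X|\le C$ there. Hence \eqref{2.13} and \eqref{2.2} give
\begin{equation}\label{2.39}
\sup_{[T_*,\Tm)}N+\int_{T_*}^{\Tm}N\,dt\le C.
\end{equation}
From here on, $C_0$ may depend also on the solution on $[0,T_*]$. By \eqref{1.13} and \eqref{1.14}, we have \eqref{1.15} on $[0,\Tm)$. For $t\ge T_*$ it follows that
\[
\|(u_x,\te_x,a,b)\|_{L^2}^2\le C_0N.
\]
Differentiating \eqref{2.38} in $x$ and recalling that $F_x=a$, we find
\begin{equation}\label{2.40}
\Big|v_{xt}+\frac{R-F}\mu v_x\Big|\le C_0(|\te_x|+|a|),\qquad\mbox{so}\qquad \frac d{dt}\|v_x\|_{L^2}^2+c\|v_x\|_{L^2}^2\le C_0N.
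\end{equation}
By \eqref{2.2}, \eqref{2.39} and \eqref{2.40}, the $H^1$ norm of $(v-1,u,\te-1)$ is bounded on $[0,\Tm)$. Lemma \ref{loc} then shows that $\Tm=\infty$, which proves \eqref{1.12}.

Next, \eqref{2.39} and \eqref{2.40} put $v_x$, $u_x$, $\te_x$ and $u_{xx}=v_{xt}$ in $L^2(\Omega\times(T_*,\infty))$. The same holds for $q_x=c_vb-\sigma u_x$. Since $q$ is bounded, it also holds for $\te_{xx}=(qv/\kappa)_x$. This proves \eqref{1.16}.

Finally, $N$ is integrable and $N'\le CN$, so $N(t)\to0$. Then $\|v_x(t)\|_{L^2}\to0$ by \eqref{2.40}. Interpolation with the $L^2$ bound in \eqref{1.16} gives \eqref{1.17}.
\thatsall

\noindent{\it Proof of Corollary \ref{cor}.} Put $H(t)=\|(v_x,u_x,\te_x)(t)\|_{L^2}^2$. Because of \eqref{2.2}, there is $\delta=\delta(E)\in(0,1)$ such that $H\le\delta$ implies $1/2\le v,\te\le2$. Indeed, otherwise $\Phi\ge c$ on an interval of length $c/\delta$.

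While $H\le\delta$, we multiply the equations for $u$ and $\te$ by $-u_{xx}$ and $-\te_{xx}$, and we use $v_{xt}=u_{xx}$. This gives
\[
H'+c\|(u_{xx},\te_{xx})\|_{L^2}^2\le CH+C\|(u_x,\te_x)\|_{L^\infty}^2H\le CH+\frac c2\|(u_{xx},\te_{xx})\|_{L^2}^2.
\]
Therefore $H(t)\le\ve_*^2e^{Ct}$. If $\ve_*^2e^{C(T_*+1)}<\delta$, Lemma \ref{loc} shows that $\Tm>T_*$, and Theorem \ref{thm} applies.
\thatsall

\end{document}
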